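\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}_{\Lambda,d}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\SoV}{\mathrm{SoV}}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\db}{\bar\partial}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Separation of Variables for the $SL(2,\bC)$ Hitchin system\\
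from Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The aim of this note is a short proof of a theorem of Dinh and Teschner.
For a curve $X$ of genus $g$, it states that Baker-Akhiezer divisors define a
generically \'etale symplectic map of degree $2^{2g}$ from the cotangent bundle
of the moduli space of rank-2 bundles with a line subbundle to a symmetric
product of $T^\ast X$. We describe a covector as a solution of two scalar
$\db$-equations. One division then inverts the map, and one application of
Stokes' theorem shows that it preserves the Liouville form. The proof also
gives explicit open sets between which the map is a covering.
\end{abstract}

\tableofcontents

\section{Introduction}

We set out to prove, with as little machinery as possible, the Separation of
Variables theorem of Dinh and Teschner \cite{DT}. They interpret this theorem as
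a classical limit of Drinfeld's construction of the geometric Langlands
correspondence \cite{Dr,Fr}.

Throughout, $X$ is a compact connected Riemann surface of genus $g\geq 2$ with
canonical bundle $K$. We fix a line bundle $\Lambda$ and an integer $d$ such
that $s_d=\deg\Lambda-2d$ is positive, and we put
\[
  m=2g-2+s_d .
\]

\subsection{Moduli of pairs and Baker-Akhiezer divisors}\label{sec-intro-BA}

Let $\N$ be the moduli space of non-split extensions
\begin{equation}\label{ext}
  0\longrightarrow L\longrightarrow E\longrightarrow L^{-1}\Lambda
  \longrightarrow 0,\qquad \deg L=d,
\end{equation}
taken up to scaling. It is the projective bundle over $\pic^d$ with fibers
$\bP H^1(L^2\Lambda^{-1})$. By Riemann-Roch the fibers have dimension
$g-2+s_d$, so $\N$ is smooth and irreducible of dimension $m$.

A Higgs field $\phi\in H^0(\End_0(E)\otimes K)$ pairs with deformations of $E$
by Serre duality, and so gives a covector of $\N$ at $(L,E)$. For stable $E$
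this is the pull-back of $\phi$ from the moduli space of stable bundles. Write
$\phi=\big(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\big)$ in frames
adapted to $L$. The entry $c$ is a section of $KL^{-2}\Lambda$, a line bundle
of degree $m$. If $c\not\equiv0$, its zeros $u_1,\dots,u_m$ and the values
$v_i=a(u_i)$ give a point
\begin{equation}\label{BA}
  D=\sum_{i=1}^m\,(u_i,v_i)
\end{equation}
of the symmetric product $(T^\ast X)^{[m]}$. The points $(u_i,v_i)$ lie on the
spectral curve of $\phi$, and $D$ is called the Baker-Akhiezer (BA) divisor.

\subsection{The Separation of Variables map}

We will see that every covector of $\N$ is a column $\binom{a}{c}$, whether or
not it extends to a Higgs field. Formula \eqref{BA} therefore applies directly
to covectors. Consider the sets
\begin{align*}
 \CU&=\{\text{covectors for which $c$ has exactly $m$ distinct zeros}\}
      \subset T^\ast\N,\\
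 \CW&=\{D\mid\text{the $u_i$ are distinct, and no $\omega\in H^0(K)$ has
      $\omega(u_i)=v_i$ for all $i$}\}\subset (T^\ast X)^{[m]}.
\end{align*}
Let $\theta$ be the Liouville form of $T^\ast\N$. In a local coordinate $z$ we
write $u_i$ for $z(u_i)$ and $v_i$ for the coefficient of $dz$. The two
canonical symplectic forms are then $-d\theta$ and $\sum_i du_i\wedge dv_i$.
The proof of the following theorem is completed in Section~\ref{sec-main}.

\begin{theorem}\label{main}
\leavevmode
\begin{itemize}
\item[(i)] Taking BA divisors is a rational map
$\SoV\colon T^\ast\N\dashrightarrow (T^\ast X)^{[m]}$, regular wherever
$c\not\equiv0$.
\item[(ii)] The sets $\CU$ and $\CW$ are Zariski open and dense, and
$\SoV\colon\CU\to\CW$ is an \'etale covering of degree $2^{2g}$.
\item[(iii)] On $\CU$ we have $\SoV^\ast\big(\sum_i v_i\,du_i\big)=\theta$, and
$\SoV$ is a symplectomorphism near each point of $\CU$.
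\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{DT}, with the generic locus made explicit and with
an equality of Liouville forms in addition to that of symplectic forms.

The idea of the proof is as follows. Describe $L$ by a $(0,1)$-form $\alpha$
and the extension by a $(0,1)$-form $\beta$. A covector is then a solution of
\[
  \db c=2\alpha\wedge c,\qquad \db a=-\beta\wedge c .
\]
Dividing the second equation by $c$ recovers the extension from $a$, which
gives the degree. Differentiating both equations along a path gives
\[
  2\dot\alpha\wedge a+\dot\beta\wedge c=d\Big(\frac{\dot c}{c}\,a-\dot a\Big).
\]
The left side integrates over $X$ to the Liouville form, up to a factor
$2\pi\ii$. The right side contributes only at the zeros of $c$, and these
contributions are the terms $v_i\dot u_i$.

\subsection{Relation to earlier work}

Separation of Variables in this form originates with Sklyanin \cite{Skl}, and
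was developed for Hitchin systems in \cite{Hur,GNR,Kri}. The proof in \cite{DT}
builds Darboux coordinates from reference divisors, expresses $c$ through prime
forms, determines the Poisson brackets of the $u_i$ and $v_i$, and descends to
$T^\ast\N$ by symplectic reduction. The degree is obtained there from the
spectral correspondence. Dinh \cite{D} extends that method to
$\lambda$-connections.

Two recent papers treat arbitrary rank. Dimakis, Dinh and Xu \cite{DDX} show
that BA divisors on smooth spectral curves define Lagrangian correspondences.
Choi and Xu \cite[Theorem 1.2]{CX} generalise the map $\SoV$ itself, allowing
also $\lambda$-connections and colliding points. They identify a moduli space
of truncated connections symplectically with an open part of a Calogero-Moser
space, both described through twisted cotangent stacks, and recover the BA map
at $\lambda=0$. These results go well beyond Theorem~\ref{main}, and we do not
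reprove them. Our point is that Theorem~\ref{main} needs only the
Kodaira-Spencer map, Serre duality and Stokes' theorem. The proof uses no
spectral curves, coordinates on $\N$, symplectic reduction or auxiliary
symplectic space, and it computes no Poisson bracket or two-form.

Several ingredients are borrowed. The Dolbeault description of covectors
follows Hitchin \cite{Hit}. That a covector of $\N$ retains only $a$ and $c$ is
observed in \cite[Section 3]{DT}, and our columns are the transposes of the
truncated connections of \cite{CX} at $\lambda=0$. The inverse construction is
a Dolbeault version of the known recovery of $E$ as a Hecke modification of
$L\oplus LK^{-1}$; see \cite{KLSS,DDX,CX}. Krichever \cite{Kri} localises the
symplectic form at the separated points by a residue argument on the spectral
curve. Trading a field like $c$ for its zeros is also the central step in the
path integral argument of Hikida and Schomerus \cite{HS}. What we add is the
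direct derivation of the whole theorem from the two equations above.

\section{Moduli spaces of pairs}

In this section we write extensions in Dolbeault form and identify the
cotangent spaces of $\N$. Smooth $(p,q)$-forms on $X$ are denoted by
$\CA^{p,q}$.

\subsection{Extensions in Dolbeault form}

Fix $L_0\in\pic^d$ and put $M=L_0^2\Lambda^{-1}$. Given an extension
\eqref{ext}, choose a smooth isomorphism $L\cong L_0$ and a smooth splitting.
Then $E$ is the smooth bundle $L_0\oplus L_0^{-1}\Lambda$ with the operator
\[
  \db_E=\db+A,\qquad
  A=\begin{pmatrix}\alpha&\beta\\0&-\alpha\end{pmatrix},\qquad
  \alpha\in\CA^{0,1},\quad \beta\in\CA^{0,1}(M).
\]
Here $L=(L_0,\db+\alpha)$, and the extension class is
$[\beta]\in H^1(L^2\Lambda^{-1})$. Conversely, every pair $(\alpha,\beta)$
defines an extension, because $X$ is a curve.

By an isomorphism of extensions we mean an isomorphism of the rank-2 bundles
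that has determinant one and respects the subbundles. The constant matrix
$\mathrm{diag}(\tau,\tau^{-1})$ multiplies $\beta$ by $\tau^2$. Hence the
points of $\N$ are the isomorphism classes of non-split extensions. Since
$H^0(L^2\Lambda^{-1})=0$, the only automorphisms of such an extension are
$\pm1$.

\paragraph{Families.}
Zariski locally, $\N$ carries a tautological algebraic family of extensions,
given by a Poincar\'e bundle and a nowhere vanishing section of $\CO(-1)$.
Restrict this family to a smooth path in $\N$ with parameter $t$. For small $t$
the two choices above can be made smoothly in $t$, so that $\alpha$ and $\beta$
are smooth in $t$. A dot denotes the derivative at $t=0$.

\subsection{Cotangent spaces}

\begin{proposition}\label{prop-cotangent}
There is a canonical isomorphism
$T^\ast_{(L,E)}\N\cong H^0(\Hom(L,E)\otimes K)$, algebraic in $(L,E)$, under
which the covector of a Higgs field $\phi$ is $\phi|_L$. Explicitly, covectors
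are the columns $\psi=\binom{a}{c}$ with $a\in\CA^{1,0}$,
$c\in\CA^{1,0}(M^{-1})$ and
\begin{equation}\label{hol}
  \db c=2\alpha\wedge c,\qquad \db a=-\beta\wedge c .
\end{equation}
The value of $\psi$ on the velocity of a path is
\begin{equation}\label{pairing}
  \frac{1}{2\pi\ii}\int_X\big(2\dot\alpha\wedge a+\dot\beta\wedge c\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\fb\subset\End_0(E)$ be the bundle of traceless endomorphisms preserving
$L$. The connecting map of $0\to L^2\Lambda^{-1}\to\fb\to\CO_X\to0$ sends $1$
to $-2[\beta]$, which gives an exact sequence
\[
  0\longrightarrow H^1(L^2\Lambda^{-1})/\bC[\beta]\longrightarrow H^1(\fb)
  \longrightarrow H^1(\CO_X)\longrightarrow0 .
\]
The Kodaira-Spencer map sends the velocity of a path to $[\dot A]\in H^1(\fb)$.
It maps the tangent sequence of $\N\to\pic^d$ to this sequence, by
$[\dot\beta]$ on the left and by $[\dot\alpha]$ on the right. These are the
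usual descriptions of the tangent spaces of a projective space and of $\pic^d$.
By the five lemma, $T_{(L,E)}\N\cong H^1(\fb)$.

For $\xi\in\fb$ and
$\phi=\big(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\big)$ we have
$\tr(\xi\phi)=2\xi_{11}a+\xi_{12}c$. This depends only on the first column
$\phi|_L$, and it is a perfect pairing between $\fb$ and $\Hom(L,E)$. Serre
duality now gives the isomorphism, the statement about Higgs fields, and
\eqref{pairing}.\footnote{Appendix~\ref{app} checks that this normalisation of
Serre duality, sign included, is the one in \cite{DT}.}
The Kodaira-Spencer map and Serre duality are both algebraic in algebraic
families. Finally, $\Hom(L,E)$ carries the operator
$\db+\big(\begin{smallmatrix}0&\beta\\0&-2\alpha\end{smallmatrix}\big)$, so
\eqref{hol} says that $\psi$ is holomorphic.
\end{proof}

We call an extension \eqref{ext} together with a holomorphic map
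$\psi\colon L\to E\otimes K$ a \emph{triple}. The points of $T^\ast\N$ are thus
the isomorphism classes of triples whose extension is non-split.

\section{Baker-Akhiezer divisors}

We now define the BA divisor of a triple, and then reconstruct the triple from
its divisor and its line bundle $L$.

\subsection{Definition of the map}

The entry $c$ of a triple is the holomorphic section of $KL^{-2}\Lambda$
obtained by projecting $\psi$ to $E/L$. At a zero $u$ of $c$, the map $\psi$
sends $L_u$ into $L_u\otimes K_u$, and it is multiplication by
$a(u)\in T^\ast_uX$. So $a(u)$ is the same in all adapted frames, smooth or
holomorphic. For $c\not\equiv0$ we define the BA divisor of the triple by
\eqref{BA}. When $\psi=\phi|_L$, this is the BA divisor of $\phi$ from
Section~\ref{sec-intro-BA}.

\begin{proposition}[Part (i) of Theorem~\ref{main}]\label{prop-rational}
BA divisors define a morphism $\SoV$ from the dense Zariski open set
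$\{c\not\equiv0\}\subset T^\ast\N$ to $(T^\ast X)^{[m]}$.
\end{proposition}

\begin{proof}
The covectors with $c\equiv0$ form a subbundle with fiber $H^0(K)$, of rank
$g<m$. Over its complement, use algebraic adapted frames of the tautological
family. The equations $c(u)=0$, $v=a(u)$ cut out an algebraic family of
subschemes of $T^\ast X$, independent of the frames. It projects isomorphically
onto the family of divisors of $c$, so it is finite and flat of degree $m$. The
associated cycles are the BA divisors, which therefore define a morphism.
\end{proof}

\subsection{Inverse construction}

\begin{proposition}\label{prop-inverse}
Let $D=\sum_{i=1}^m(u_i,v_i)$ with the $u_i$ distinct, and let $L$ satisfy
\begin{equation}\label{root}
  L^2\cong K\Lambda(-u_1-\dots-u_m).
\end{equation}
Up to isomorphism there is exactly one triple with subbundle $L$ and BA divisor
$D$. Its extension is non-split if and only if $D\in\CW$.
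\end{proposition}

\begin{proof}
Fix $\alpha$ representing $L$. By \eqref{root} there is a holomorphic section
$c$ of $KL^{-2}\Lambda$ with divisor $\sum_i u_i$, unique up to a constant.
Since $\mathrm{diag}(\tau,\tau^{-1})$ multiplies $c$ by $\tau^{-2}$, we may fix
$c$ as well.

\smallskip\noindent\textbf{Step 1: Existence.}
Choose a smooth $(1,0)$-form $a$ that is holomorphic near each $u_i$ and has
$a(u_i)=v_i$. As $\db a$ vanishes near the zeros of $c$, the equation
$\db a=-\beta\wedge c$ has a unique smooth solution $\beta$. Then
$(\alpha,\beta,a,c)$ is a triple with BA divisor $D$.

\smallskip\noindent\textbf{Step 2: Uniqueness.}
Every triple with the given $L$ and $D$ arises from Step 1. Indeed, a partition
of unity gives a splitting that is holomorphic near the $u_i$, and there
$\beta=0$, hence $\db a=0$. If $a$ and $a'$ are two choices in Step 1, then
$f=(a'-a)/c$ is a smooth section of $M$, because $a'-a$ is holomorphic near
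each $u_i$ and vanishes at $u_i$. The change of splitting
$\big(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\big)$ preserves $\alpha$ and
$c$, and takes $a$ to $a+fc=a'$. Since $a$ and $c$ determine $\beta$, it is an
isomorphism between the two triples.

\smallskip\noindent\textbf{Step 3: Split extensions.}
If the extension splits, we can take $\beta=0$. Then $a$ is a holomorphic
one-form with $a(u_i)=v_i$, so $D\notin\CW$. Conversely, if such a one-form
exists, using it as $a$ in Step 1 gives $\beta=0$.
\end{proof}

\section{Separation of Variables as a symplectic covering}\label{sec-main}

It remains to prove parts (ii) and (iii) of Theorem~\ref{main}. We first
compare the Liouville forms. The \'etale property will follow from this
comparison, and the degree from Proposition~\ref{prop-inverse}.

\begin{lemma}\label{lem-key}
On $\CU$ we have $\theta=\SoV^\ast\big(\sum_i v_i\,du_i\big)$.
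\end{lemma}

\begin{proof}
Represent a smooth path in $\CU$ by $(\alpha,\beta,a,c)$, depending smoothly on
$t$. By the definition of the Liouville form, the value of $\theta$ on its
velocity is \eqref{pairing}. Away from the $u_i$, the first equation in
\eqref{hol} reads locally $\db\log c=2\alpha$. Differentiating \eqref{hol} in
$t$ therefore gives
\[
  \db(\dot c/c)=2\dot\alpha,\qquad
  \db\dot a=-\dot\beta\wedge c-\beta\wedge\dot c .
\]
The $(1,0)$-form $\eta=(\dot c/c)\,a-\dot a$ on
$X\setminus\{u_1,\dots,u_m\}$ thus satisfies
\[
  d\eta=\db\eta
  =\big(2\dot\alpha\wedge a-\beta\wedge\dot c\big)
   +\big(\dot\beta\wedge c+\beta\wedge\dot c\big)
  =2\dot\alpha\wedge a+\dot\beta\wedge c .
\]
The section $c$ is holomorphic in the tautological family and its zeros are
simple. So near $u_i$ we have $c=(z-u_i(t))\,e$, where $e$ is nowhere zero and
smooth in $(z,t)$. Hence
\[
  \eta=-\frac{v_i\,\dot u_i}{z-u_i}\,dz+\text{(a bounded form)}
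\]
near $u_i$. Stokes' theorem on the complement of the discs $|z-u_i|<\epsilon$
gives
\[
  \frac1{2\pi\ii}\int_X\big(2\dot\alpha\wedge a+\dot\beta\wedge c\big)
  =-\lim_{\epsilon\to0}\sum_{i=1}^m\frac1{2\pi\ii}
     \oint_{|z-u_i|=\epsilon}\eta
  =\sum_{i=1}^m v_i\,\dot u_i . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is Proposition~\ref{prop-rational}.

The points $D$ with distinct $u_i$ form a vector bundle of rank $m$ over the
space of reduced divisors of degree $m$ on $X$. Since $m>2g-2$, evaluation
embeds $H^0(K)$ in each fiber, and $\CW$ is the complement of the resulting
subbundle of rank $g<m$. So $\CW$ is Zariski open and dense.

The line bundle $L$ of any triple with BA divisor $D$ satisfies \eqref{root}.
The right side of \eqref{root} has degree $2d$, so it has exactly $2^{2g}$
square roots. By Proposition~\ref{prop-inverse}, $\SoV$ maps $\CU$ onto $\CW$
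and every fiber has exactly $2^{2g}$ points. In particular the Zariski open set
$\CU$ is non-empty, hence dense.

By Lemma~\ref{lem-key}, $\SoV$ pulls $\sum_i du_i\wedge dv_i$ back to
$-d\theta$. Since $d\theta$ is non-degenerate, the derivative of $\SoV$ is
injective at each point of $\CU$. Both spaces have dimension $2m$, so $\SoV$ is
\'etale and a local symplectomorphism on $\CU$. An \'etale map of varieties
whose fibers all have the same cardinality is a covering. This proves (ii) and
(iii).
\end{proof}

\appendix
\section{Comparison of conventions}\label{app}

This appendix is not used in the proof above. It confirms that our map is
exactly the map of \cite{DT}.

\paragraph{Normalisation of the pairing.}
In \cite{DT} the bundle $E$ is glued by upper triangular matrices $G$, which
convert components over an open set $X_0$ into components over small discs. A
tangent vector is represented by the cocycle $\xi=G^{-1}\dot G$, and its
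pairing with $\phi$ is $\sum\Res\tr(\xi\phi)$. Let $\rho$ be a cut-off function
supported in the discs and equal to $1$ near their centers. To first order in
$t$, the map $1+t\rho\xi$ identifies the deformed bundle smoothly with $E$, and
it gives $\dot A=-\xi\,\db\rho$. By Stokes' theorem,
\[
  \frac1{2\pi\ii}\int_X\tr(\dot A\wedge\phi)
  =-\frac1{2\pi\ii}\int_X\db\rho\wedge\tr(\xi\phi)
  =\sum\Res\tr(\xi\phi).
\]
The left side is \eqref{pairing}, so the two pairings agree. Only the first
column of $\phi$ enters, and the computation applies to every covector $\psi$.
The differentials denoted $\phi_0$ and $\phi_+$ in \cite{DT} are therefore the
two entries of $\psi$ in the frame over $X_0$.

\paragraph{Covectors coming from Higgs fields.}
BA divisors are first defined in \cite{DT} for Higgs fields with smooth
spectral curve, and the main range there is $0<s_d\leq g-1$. In this range such
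Higgs fields already determine $\SoV$. Indeed $m\leq 3g-3=h^0(K^2)$, so
quadratic differentials take arbitrary values at $m$ generic points. For
generic $D$ there is thus a $q\in H^0(K^2)$ with simple zeros and
$q(u_i)=-v_i^2$. Let $\psi\in\CU$ have BA divisor $D$. In holomorphic adapted
frames the matrices
\[
  \phi=\begin{pmatrix}a&-(q+a^2)/c\\ c&-a\end{pmatrix}
\]
are holomorphic. They glue, because a traceless matrix with $c\neq0$ is
determined by its first column and its determinant. Hence a generic covector is
$\phi|_L$ for a Higgs field whose determinant $q$ has simple zeros. We may also
require $E$ to be stable, since for $s_d>0$ the pairs with $E$ stable form a
dense open subset of $\N$ \cite{LN}.

\end{document}
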